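# Vector rogue wave patterns associated with arbitrary polynomials and with the fifth and sixth Painlevé equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many components the nonlinear Schrödinger and Hirota equations need for their Schur-determinant rogue waves to form an arbitrary pattern. With $M$ components, every monic polynomial of degree $\Lambda$ governs a pattern if and only if $4\Lambda\le (M+1)^2$. More generally, given rogue waves can be combined at arbitrary well-separated points, with no additional waves, whenever a Littlewood–Richardson coefficient is positive and $M$ is large enough. The error is uniform on the whole plane, and the same coefficients give a selection rule for splitting. All special polynomials of the fifth and sixth Painlevé equations therefore govern patterns. For the generalized Laguerre and Jacobi polynomials, we give the parameters and the centers in closed form.

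**Keywords:** multi-component NLS equation; multi-component Hirota equation; rogue wave patterns; Painlevé equations; Wronski map; Schubert calculus

## 1. Introduction

A higher-order rogue wave with large internal parameters separates into simpler waves. Triplets and larger arrays of this kind were found early for the nonlinear Schrödinger (NLS) equation [1,2]. Yang and Yang [3] explained such arrays by the roots of the Yablonskii–Vorob'ev hierarchy, which belongs to the second Painlevé equation. They later found patterns associated with $\mathrm P_{\rm III}$ [4] and with the Okamoto hierarchies of $\mathrm P_{\rm IV}$ [5].

Chen, Wu, Wu and Zhang [6] completed the case of $\mathrm P_{\rm IV}$. They obtained the generalized Okamoto polynomials with two components, and the generalized Hermite polynomial $H_{d,n}$ with $M\ge d+n-1$ components. They also asked whether there are analogous patterns for $\mathrm P_{\rm V}$ and $\mathrm P_{\rm VI}$. Partial results for $\mathrm P_{\rm V}$ appear in [7], and Xie and Yu [8] found generalized Laguerre patterns for lumps of a Toda lattice.

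The broadest earlier class of vector patterns is due to Lin and Ling [9]. They showed that, under a common scaling of the parameters, simple roots of generalized mixed Adler–Moser polynomials give fundamental NLS rogue waves. They also treated a family with one multiple root. These works start from the parameters and compute the pattern.

Here we prescribe the pattern and look for the solution. We study the focusing $M$-component NLS and Hirota equations

$$
\mathrm iu_{j,t}+u_{j,xx}+u_j\sum_{k=1}^M|u_k|^2=0, \tag{1.1}
$$

$$
v_{j,t}=v_{j,xxx}+3v_{j,x}\sum_{k=1}^M|v_k|^2+3v_j\sum_{k=1}^Mv_k^*v_{k,x}, \tag{1.2}
$$

with the same determinant solutions as in [6]. The results are as follows.

1. The consecutive-index solution that gives $H_{d,n}$ in [6] can place its $dn$ waves at any well-separated points. No common scale is needed, and higher-order waves can be prescribed as well (Theorem 4.2 and Corollary 4.3).
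2. Splitting obeys a Littlewood–Richardson selection rule at every order (Theorem 4.4).
3. The least $M$ for which all polynomials of degree $\Lambda$ are patterns is $\lceil2\sqrt\Lambda\,\rceil-1$ (Theorem 4.5). For comparison, applying [9] to a $1\times1$ determinant realizes an arbitrary polynomial with simple roots using $M=\Lambda$.
4. The question of [6] has a positive answer for both $\mathrm P_{\rm V}$ and $\mathrm P_{\rm VI}$ (Corollary 4.6 and Theorem 4.7).

We represent a solution by a point of a Grassmannian. This idea goes back to Sato [11], and partitions were used for lump patterns in [12]. The relation between roots of Wronskians and Schubert calculus is classical [13,14]. It concerns translations in one complex variable, whereas the $(x,t)$-flow also contains unbounded higher-order terms. Our main analytic task is to control those terms uniformly in the positions.

Section 2 introduces the polynomials, and Section 3 recalls the solutions. Section 4 states the results, Section 5 proves them, and Section 6 concludes.

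## 2. Wronskians and special polynomials

### 2.1. Wronskians and Schubert cells

Let $\Pi_D$ be the space of polynomials in $z$ of degree at most $D$, and put $\partial=d/dz$. Let $\mathrm{Gr}$ be the Grassmannian of $N$-dimensional subspaces of $\Pi_D$. We label the $N$-element subsets of $\{0,\dots,D\}$ by partitions $\eta$:

$$
I(\eta)=\{\eta_N,\ \eta_{N-1}+1,\ \dots,\ \eta_1+N-1\}.
$$

For $V\in\mathrm{Gr}$ with basis $f_1,\dots,f_N$, the Plücker coordinates are $\Delta_\eta(V)=\det[f_i^{(k)}(0)]_{i\le N,\,k\in I(\eta)}$. The Wronskian is the nonzero polynomial

$$
W_V(z)=\Delta_\varnothing(e^{z\partial}V)=\sum_\eta c_\eta\Delta_\eta(V)z^{|\eta|},\qquad c_\eta>0,\quad c_\varnothing=c_{(1)}=1. \tag{2.1}
$$

A change of basis multiplies all these quantities by one constant. For an invertible operator $A$, we give $AV$ the basis $Af_i$. We use the following standard facts [13–15].

The degrees of the nonzero elements of $V$ form a set $I(\lambda)$, and we call $\lambda$ the *shape* of $V$. Then $\deg W_V=|\lambda|$, $\Delta_\lambda\neq0$, and $\Delta_\eta=0$ unless $\eta\subseteq\lambda$. The spaces of shape $\lambda$ form the cell $\Omega_\lambda\cong\mathbb C^{|\lambda|}$, and $\overline\Omega_\lambda=\bigcup_{\eta\subseteq\lambda}\Omega_\eta$.

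An operator $A$ is *unitriangular* if $\deg(Az^k-z^k)<k$ for all $k$. Such operators preserve each cell and act transitively on it. We write $E_\lambda$ for the span of $z^k/k!$, $k\in I(\lambda)$.

Put $X_\nu=\{V:\Delta_\eta(V)=0\text{ unless }\eta\supseteq\nu\}$. If the vanishing orders at $0$ of the elements of $V$ form the set $I(\nu)$, then $V\in X_\nu$, $\Delta_\nu\ne0$, and $W_V$ vanishes to order $|\nu|$.

The dilation $(T_\rho f)(z)=f(\rho z)$ divides the roots of $W_V$ by $\rho$. Up to a common factor, it multiplies $\Delta_\eta$ by $\rho^{|\eta|}$.

Finally, let $c^\lambda_{\nu^1,\dots,\nu^K}$ be the Littlewood–Richardson coefficient of the Schur function $s_\lambda$ in $s_{\nu^1}\cdots s_{\nu^K}$.

**Lemma 2.1** ([15, §§8.2, 14.7]). *Let $\sum_\alpha|\nu^\alpha|=|\lambda|$, let $G_\alpha\in GL(\Pi_D)$, and put $\mathcal Y=\overline\Omega_\lambda\cap\bigcap_\alpha G_\alpha X_{\nu^\alpha}$. If $c^\lambda_{\nu^1,\dots,\nu^K}>0$, then $\mathcal Y\neq\varnothing$. If $\mathcal Y$ is finite, its points have positive intersection multiplicities whose sum is $c^\lambda_{\nu^1,\dots,\nu^K}$.*

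Note that $\mathcal Y$ is finite whenever $\mathcal Y\subseteq\Omega_\lambda$, because it is then both projective and affine.

### 2.2. Generalized Hermite, Laguerre and Jacobi polynomials

Define monic polynomials $\pi_k=\varphi_k(\partial)z^k$ by the following table. They are eigenfunctions of $\mathcal L=q_2\partial^2+q_1\partial$.

| family | $q_2$ | $q_1$ | $\varphi_k(\epsilon)$ |
|---|---|---|---|
| Hermite | $2$ | $z$ | $e^{\epsilon^2}$ |
| Laguerre | $z$ | $a+1-z$ | $(1-\epsilon)^{k+a}$ |
| Jacobi | $z(1-z)$ | $a+1-(a+b+2)z$ | $\displaystyle\sum_{l=0}^k\frac{(-k-a)_l}{(-2k-a-b)_l}\frac{(-\epsilon)^l}{l!}$ |

The parameters are complex. We assume that $a$ is not a negative integer and, in the Jacobi case, that neither $b$ nor $a+b+1$ is one. The coefficient of $\pi_{k-1}$ in the three-term recurrence for $z\pi_k$ is then nonzero, so consecutive $\pi_k$ have no common root.

For $d,n\ge1$, let $P_{d,n}$ be the monic Wronskian of $V_{d,n}=\operatorname{span}(\pi_d,\dots,\pi_{d+n-1})$. Its degree is $dn$.

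- In the Hermite case, $P_{d,n}$ is the polynomial $H_{d,n}$ of [6].
- In the Laguerre case, it is a generalized Laguerre polynomial of $\mathrm P_{\rm V}$ [16]. The other rational solutions of $\mathrm P_{\rm V}$ use the generalized Umemura polynomials [17].
- In the Jacobi case with $a,b>-1$, it is the $n$-th moment of the characteristic polynomial in the $d\times d$ Jacobi unitary ensemble [18]. Up to powers of $z$ and $z-1$, this is a $\tau$-function of $\mathrm P_{\rm VI}$ [19].

For a Wronskian $P=\operatorname{Wr}[f_1,\dots,f_N]$, put $P^{[2]}=\sum_i\operatorname{Wr}[f_1,\dots,f_i'',\dots,f_N]$.

**Lemma 2.2.** *Every root $z_0$ of $P=P_{d,n}$ is simple and satisfies $q_2(z_0)\neq0$. Moreover, $P^{[2]}(z_0)=-\Psi(z_0)P'(z_0)$, where $\Psi=\big((n-1)q_2'+q_1\big)/q_2$. In the three cases, respectively,*

$$
\Psi(z)=\frac z2,\qquad \Psi(z)=\frac{n+a}{z}-1,\qquad \Psi(z)=\frac{n+a}{z}+\frac{n+b}{z-1}. \tag{2.2}
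$$

*Proof.* Let $J$ be the set of vanishing orders of $V_{d,n}$ at a point $z_0$. We use $\mathcal LV_{d,n}\subseteq V_{d,n}$.

If $q_2(z_0)=0$, then $\mathcal L$ lowers every order $k\ge1$ by exactly one, since its leading coefficient is $k(k+a)$ or $-k(k+b)$. Hence $J=\{0,\dots,n-1\}$ and $P(z_0)\ne0$.

If $q_2(z_0)\neq0$, then $k\in J$ and $k\ge2$ imply $k-2\in J$. This proves simplicity for $n=1$. For $n\ge2$ we have $0\in J$. Let $s\ge1$ be the least integer missing from $J$. The elements of $J$ above $s$ form an initial segment of $s+1,s+3,\dots$. None of them has its successor in $J$, and neither does $s-1$.

By the recurrence, multiplication by $z-z_0$ maps $\operatorname{span}(\pi_{d+1},\dots,\pi_{d+n-2})$ into $V_{d,n}$. So at most two elements of $J$ lack a successor in $J$. Thus $J$ is $\{0,\dots,n-1\}$ or $\{0,\dots,n-2,n\}$, and $P$ vanishes to order at most one.

For the last assertion, compute $\sum_i\operatorname{Wr}[f_1,\dots,\mathcal Lf_i,\dots,f_n]=(\operatorname{tr}\mathcal L|_{V_{d,n}})P$ column by column, using

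$$
(\mathcal Lf)^{(k)}=q_2f^{(k+2)}+(kq_2'+q_1)f^{(k+1)}+\mathrm{const}\cdot f^{(k)}.
$$

This gives $q_2P^{[2]}+\big((n-1)q_2'+q_1\big)P'=\mathrm{const}\cdot P$. Now put $z=z_0$. ∎

## 3. Preliminaries

### 3.1. Rogue wave solutions of the NLS and Hirota equations

Fix $k_1\in\mathbb R$ and $\gamma>0$. Put $\vartheta=\pi/(M+1)$ and

$$
k_j=k_1+\gamma(\sin\vartheta\cot j\vartheta-\cos\vartheta),\qquad
r_j=\frac{(-1)^{j+1}}{\prod_{i\ne j}(k_j-k_i)}\Big(\frac{\gamma\sin\vartheta}{\sin j\vartheta}\Big)^{M+1}.
$$

The function $F(p)=p+\sum_jr_j/(p-\mathrm ik_j)$ has a critical point of multiplicity $M$ at $p_0=\pm\gamma\sin\vartheta+\mathrm i(k_1-\gamma\cos\vartheta)$. Define $p=p(\kappa)=p_0+p_1\kappa+\cdots$, where $p_1\ne0$, by

$$
F(p(\kappa))=\frac{F(p_0)}{M+1}\sum_{l=0}^M\exp\big(e^{2\pi\mathrm il/(M+1)}\kappa\big).
$$

Put $h_0=|p_1|/(p_0+p_0^*)$ and

$$
\frac{p-\mathrm ik_j}{p_0-\mathrm ik_j}=\exp\sum_{r\ge1}\theta_{rj}\kappa^r,\qquad
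\omega(\kappa)=\frac{p_0+p_0^*}{p_1}\,\frac{p-p_0}{p+p_0^*}=\kappa\exp\sum_{r\ge1}s_r\kappa^r.
$$

Then $\theta_{1j}\neq0$, and $s_1=0$ by [7, Lemma 6.3].

Write $w=(x,t)$. For (1.1), take $\rho_j^2=2r_j$, $\varpi_j=\sum_i\rho_i^2-k_j^2$, and

$$
\sum_{r\ge1}\chi_r(w)\kappa^r=(p-p_0)x+\mathrm i(p^2-p_0^2)t.
$$

For (1.2), assume $\operatorname{Im}p_0\ne0$, and take $\rho_j^2=r_j$, $\varpi_j=3\sum_i\rho_i^2(k_i+k_j)-k_j^3$, and

$$
\sum_{r\ge1}\chi_r(w)\kappa^r=(p-p_0)\Big(x+3t\sum_i\rho_i^2\Big)+(p^3-p_0^3)t.
$$

In both cases the $\chi_r$ are real-linear, and $\chi_1:\mathbb R^2\to\mathbb C$ is bijective.

Define Schur polynomials by $\sum_kS_k(\mathbf x)\kappa^k=\exp\sum_rx_r\kappa^r$. For $\mathcal N=(N_1,\dots,N_M)$, let $\mu_1,\dots,\mu_N$ list the integers $I+(M+1)l$ with $1\le I\le M$ and $0\le l<N_I$. Let $b_i$ be the block $I$ containing $\mu_i$.

**Theorem 3.1** ([10,7]; see [6, Theorems 3.2 and 3.3]). *For arbitrary complex parameters $a_{r,I}$ and $\mathbf n\in\mathbb Z^M$, put*

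$$
x^+_{r,I}=\chi_r+\sum_jn_j\theta_{rj}+a_{r,I},\qquad x^-_{r,I}=\Big(\chi_r-\sum_jn_j\theta_{rj}+a_{r,I}\Big)^*,
$$

$$
\tau_{\mathbf n}=\det_{1\le i,l\le N}\Bigg[\sum_{m=0}^{\min(\mu_i,\mu_l)}h_0^{2m}S_{\mu_i-m}(\mathbf x^+_{b_i}+m\mathbf s)\,S_{\mu_l-m}(\mathbf x^-_{b_l}+m\mathbf s)\Bigg].
$$

*Then the functions $\rho_je^{\mathrm i(k_jx+\varpi_jt)}\tau_{\mathbf e_j}/\tau_{\mathbf 0}$ solve (1.1) or (1.2), respectively.*

From now on the background is fixed, and *rogue wave* means one of these solutions. All statements apply to both equations.

### 3.2. Rogue waves as spaces of polynomials

The *row space* of a rogue wave is the span of

$$
f_i=\exp\Big(\sum_ra_{r,b_i}\partial^r\Big)\frac{z^{\mu_i}}{\mu_i!},\qquad i=1,\dots,N. \tag{3.1}
$$

Call a nonzero finite-dimensional space $V$ of polynomials *admissible* if $\partial^{M+1}V\subseteq V$ and $1\notin V$. Introduce the commuting unitriangular operators

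$$
g_w=\exp\sum_r\chi_r(w)\partial^r,\qquad \Theta_j=\exp\sum_r\theta_{rj}\partial^r,
$$

and the positive definite Hermitian form

$$
\langle f,\tilde f\rangle=\sum_{m\ge0}h_0^{2m}\,(\omega(\partial)^mf)(0)\,\big[(\omega(\partial)^m\tilde f)(0)\big]^*.
$$

For any $V\in\mathrm{Gr}$ with basis $f_i$, define

$$
\mathcal R_j(V)=\frac{\det\langle\Theta_jf_i,\Theta_j^{-1}f_l\rangle}{\det\langle f_i,f_l\rangle},\qquad \Phi_j[V](w)=\mathcal R_j(g_wV).
$$

The function $\mathcal R_j$ does not depend on the basis. It is smooth on the compact manifold $\mathrm{Gr}$, hence bounded and Lipschitz. Since $\Theta_j$ acts unipotently on $E_\varnothing$, we have $\mathcal R_j(E_\varnothing)=1$.

**Lemma 3.2.**

*(i) The row spaces are exactly the admissible spaces. A rogue wave with row space $V$ satisfies $\tau_{\mathbf e_j}/\tau_{\mathbf 0}=\Phi_j[V]$.*

*(ii) If $1\in V$ and $N\geq 2$, then $\omega(\partial)V$ has dimension $N-1$ and the same shape as $V$, and $\Phi_j[\omega(\partial)V]=\Phi_j[V]$.*

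*Proof.* (i) The span of (3.1) is clearly admissible. Conversely, the degree set of an admissible space omits $0$ and contains $k-M-1$ whenever it contains $k\ge M+1$. It is therefore a set $\{\mu_i\}$ as above. In each block, take an element of top degree, normalize it, and write it in the form (3.1). This defines the $a_{r,I}$, and powers of $\partial^{M+1}$ give the rest of the block.

Comparing coefficients of $\kappa^{\mu_i}$ gives

$$
S_{\mu_i-m}(\mathbf x^+_{b_i}+m\mathbf s)=(\omega(\partial)^m\Theta^{\mathbf n}g_wf_i)(0),\qquad \Theta^{\mathbf n}=\prod_j\Theta_j^{n_j}.
$$

Hence $\tau_{\mathbf n}=\det\langle\Theta^{\mathbf n}g_wf_i,\Theta^{-\mathbf n}g_wf_l\rangle$.

(ii) The operator $\omega(\partial)$ kills constants, lowers positive degrees by one, and commutes with $g_w$. Take $f_1=1$. In both determinants defining $\mathcal R_j$, the $(1,1)$ entry is $1$, and its Schur complement removes exactly the term $m=0$ of the form. What remains is $h_0^2$ times the matrix for $\omega(\partial)f_2,\dots,\omega(\partial)f_N$. ∎

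The shape of a row space has exactly $N$ nonzero parts, and its largest hook length is $h(\lambda)=\lambda_1+N-1=\max\mu_i$. If $h(\lambda)\le M$, every space in $\Omega_\lambda$ is admissible. The consecutive indices $d,\dots,d+n-1$ give the rectangle with $n$ rows of length $d$.

## 4. Rogue wave patterns with prescribed positions

### 4.1. Notation

We measure distances by $|w|:=|\chi_1(w)|$, and write $\zeta=\chi_1(w)$ and $\zeta_\alpha=\chi_1(w_\alpha)$. Points are *$\delta$-separated* if their mutual distances are at least $\delta$.

The *fundamental* rogue wave has row space $\operatorname{span}(z)$ and profile

$$
\mathcal P_j(\zeta)=\frac{(\zeta+\theta_{1j})(\zeta^*-\theta_{1j}^*)+h_0^2}{|\zeta|^2+h_0^2}.
$$

For spaces $V,V_1,\dots,V_K$ and points $w_1,\dots,w_K$, put

$$
\mathcal E=\max_j\sup_{w\in\mathbb R^2}\Big|\Phi_j[V](w)-\prod_{\alpha=1}^K\Phi_j[V_\alpha](w-w_\alpha)\Big|. \tag{4.1}
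$$

Each factor tends to $1$ at infinity (Lemma 5.4). For distant points, small $\mathcal E$ thus means that the solution consists of the $K$ given waves and nothing else.

**Definition 4.1.** A sequence of admissible spaces $V$ of one shape *splits into* the rogue waves with fixed row spaces $V_1,\dots,V_K$ *at* $z_1,\dots,z_K\in\mathbb C$ if there are sequences of points $w_\alpha$ and complex numbers $B\to\infty$ such that

$$
\zeta_\alpha/B\to z_\alpha,\qquad |w_\alpha-w_\beta|\to\infty\ \ (\alpha\ne\beta),\qquad \mathcal E\to0.
$$

A monic polynomial is a *pattern* if some sequence splits into fundamental rogue waves at its roots, listed with multiplicity.

The definition places no restriction on how the internal parameters vary.

### 4.2. Main results

**Theorem 4.2 (prescribed waves at prescribed points).** *Let $V_1,\dots,V_K$ be admissible spaces of shapes $\nu^1,\dots,\nu^K$. Let $\lambda$ be a partition of $\sum_\alpha|\nu^\alpha|$ with*

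$$
h(\lambda)\le M,\qquad c^\lambda_{\nu^1,\dots,\nu^K}>0.
$$

*There are constants $\delta_0$ and $C$ such that, for every $\delta\ge\delta_0$ and all $\delta$-separated points $w_1,\dots,w_K$, some admissible $V$ of shape $\lambda$ satisfies $\mathcal E\le C/\delta$.*

The constants do not depend on the points, so the mutual distances may have different orders of magnitude.

**Corollary 4.3.** *Let $h(\lambda)\le M$ and $\Lambda=|\lambda|$. For $\delta$-separated points $w_1,\dots,w_\Lambda$ with $\delta\ge\delta_0$, the equations*

$$
\Delta_\varnothing(g_{w_\alpha}V)=0,\qquad \alpha=1,\dots,\Lambda, \tag{4.2}
$$

*have finitely many solutions $V\in\Omega_\lambda$. Counted with multiplicity, their number equals the number of standard Young tableaux of shape $\lambda$. Each solution satisfies*

$$
\frac{\tau_{\mathbf e_j}}{\tau_{\mathbf 0}}=\prod_{\alpha=1}^\Lambda\mathcal P_j(\zeta-\zeta_\alpha)+O(\delta^{-1})\quad\text{uniformly on }\mathbb R^2.
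$$

The next theorem is a converse, and it needs no bound on $h(\lambda)$.

**Theorem 4.4 (selection rule).** *Suppose that a sequence of shape $\lambda$ splits into $K$ rogue waves at distinct points $z_1,\dots,z_K$. Then these waves have row spaces whose shapes satisfy $\sum_\alpha|\nu^\alpha|=|\lambda|$ and $c^\lambda_{\nu^1,\dots,\nu^K}>0$.*

**Theorem 4.5 (sharp number of components).**

*(i) If $4\Lambda\le(M+1)^2$, every monic polynomial of degree $\Lambda$ is a pattern.*

*(ii) If $4\Lambda>(M+1)^2$, the patterns of degree $\Lambda$ lie in an algebraic hypersurface of the space $\mathbb C^\Lambda$ of monic polynomials.*

*(iii) For every $M$, a monic polynomial with simple roots is a pattern if and only if it is the Wronskian of an admissible space.*

The Wronskians in (iii) are the generalized mixed Adler–Moser polynomials. For the NLS equation, the "if" part of (iii) is essentially [9, Theorem 3].

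**Corollary 4.6 (Painlevé patterns).** *Every special polynomial of degree $\Lambda\geq1$ of $\mathrm P_{\rm IV}$, $\mathrm P_{\rm V}$ or $\mathrm P_{\rm VI}$, made monic, is a pattern whenever $M\ge\lceil2\sqrt\Lambda\,\rceil-1$. This includes the generalized Umemura polynomials and all parameter values.*

For $H_{d,n}$, this bound never exceeds the bound $d+n-1$ of [6]. It is strictly smaller exactly when $|\sqrt d-\sqrt n|\ge1$.

For the families of Section 2.2, one can avoid solving (4.2).

**Theorem 4.7 (explicit patterns).** *Let $M\ge d+n-1$. Take $N_d=\dots=N_{d+n-1}=1$ and all other $N_I=0$, and define the internal parameters by*

$$
\sum_ra_{r,I}\kappa^r=\log\varphi_I(B\kappa). \tag{4.3}
$$

*For each root $z_\alpha$ of $P_{d,n}$, define $\widetilde w_\alpha$ by $\chi_1(\widetilde w_\alpha)=Bz_\alpha$, and put*

$$
\widehat\zeta_\alpha=Bz_\alpha+\frac{\chi_2(\widetilde w_\alpha)}{B}\,\Psi(z_\alpha),
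$$

*with $\Psi$ as in (2.2). Then, as $|B|\to\infty$,*

$$
\frac{\tau_{\mathbf e_j}}{\tau_{\mathbf 0}}=\prod_{\alpha}\mathcal P_j(\zeta-\widehat\zeta_\alpha)+O(|B|^{-1})\quad\text{uniformly on }\mathbb R^2. \tag{4.4}
$$

**Remark 4.8.** In the Laguerre case, (4.3) reads $a_{r,I}=-(I+a)B^r/r$. In the Hermite case, it gives $a_{2,I}=B^2$ with all other parameters zero, and the centers are those of [6]. Formula (4.4) then contains both the local and the background asymptotics of [6, Theorem 4.2]. Proposition 5.7 does the same for the generalized Okamoto case.

### 4.3. Examples

Let $M=3$ and $\mathcal N=(0,1,1)$, so that $\lambda=(2,2)$. We have

$$
\operatorname{Wr}[z^2+y_1,\ z^3+y_2z]=z^4+(3y_1-y_2)z^2+y_1y_2.
$$

This equals $H_{1,4}=z^4-12z^2+12$ when $y_1=-2\pm2\sqrt2$ and $y_2=6\pm6\sqrt2$. By Proposition 5.7, the parameters

$$
a_{2,2}=(-1\pm\sqrt2)B^2,\qquad a_{2,3}=(1\pm\sqrt2)B^2,
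$$

with all others zero, give the $H_{1,4}$ pattern with three components. The construction in [6] needs four.

The function $s_{(2,2)}$ occurs in $s_{(2)}^2$ and in $s_{(1,1)}^2$, but not in $s_{(2)}s_{(1,1)}$. The same family can therefore split into any two waves of order $(0,1,0)$, or any two of order $(1,1,0)$. Every splitting at two distinct points into shapes of size two is of one of these kinds.

Finally, the nine-component solution used for $H_{5,5}$ in [6] can place its 25 waves at any well-separated points. In particular it realizes $H_{1,25}$, for which [6] needs 25 components.

## 5. Proofs of the main results

Constants may depend on the background, on $N,D,K$, and on spaces and operators declared fixed. They never depend on the variable space $V$ or on the points.

Put $\widehat g_w=e^{-\zeta\partial}g_w=\exp\sum_{r\ge2}\chi_r(w)\partial^r$. The roots of $W_{g_wV}$ are those of $W_{\widehat g_wV}$ shifted by $-\zeta$. Roots are always counted with multiplicity. We also use

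$$
|\chi_r(w)|\le C|w|,\qquad T_\rho g_wT_\rho^{-1}=\exp\sum_r\rho^{-r}\chi_r(w)\partial^r. \tag{5.1}
$$

### 5.1. Uniform estimates for Wronskians

A compactness argument similar to the next one appears in [20].

**Lemma 5.1.** *If $V\in X_\nu$ and $z^{-|\nu|}W_V$ has no root in $|z|<\rho$, then for all $\eta$,*

$$
|\Delta_\eta(V)|\le C\rho^{|\nu|-|\eta|}|\Delta_\nu(V)|.
$$

*Proof.* By dilation, assume $\rho=1$. No Wronskian vanishes identically, so Hurwitz's theorem shows that the spaces satisfying the hypothesis form a compact set. By (2.1), $\Delta_\nu$ does not vanish on this set. Hence $\Delta_\eta/\Delta_\nu$ is bounded there. ∎

**Lemma 5.2.**

*(i) For all $V$ and $w$, the roots of $W_V$ and $W_{\widehat g_wV}$ can be paired so that paired roots differ by at most $C(1+|w|)^{1/2}$.*

*(ii) For a fixed unitriangular $A$, there is $\rho_0$ with the following property. If $\rho\ge\rho_0$ and $W_V$ has no root in $\rho/2<|z|<2\rho$, then $W_V$ and $W_{AV}$ have equally many roots in $|z|<\rho$.*

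*Proof.* (i) We may assume that $W_V$ is not constant. Put $\ell=(1+|w|)^{1/2}$. The coefficient of $\partial^m$ in $\widehat g_w$ is $O(\ell^m)$, so the Cauchy–Binet formula gives

$$
W_{\widehat g_wV}(z)=W_V(z)+\sum_{\eta\ne\varnothing}O(\ell^{|\eta|})\,\Delta_\eta(e^{z\partial}V).
$$

Let $z$ have distance $\rho\ge\ell$ from the roots of $W_V$. By Lemma 5.1 with $\nu=\varnothing$, the sum is $O(\ell/\rho)|W_V(z)|$.

Thus the polynomials $(1-s)W_V+sW_{\widehat g_wV}$, $0\le s\le1$, have the same leading term. For a suitable $C_1$, their roots stay in the union of the discs of radius $C_1\ell$ about the roots of $W_V$. Each component of this union has diameter $O(\ell)$, and the number of roots in it is independent of $s$.

(ii) Dilation reduces the annulus to $1/2<|z|<2$ and replaces $A$ by $T_\rho AT_\rho^{-1}=1+O(1/\rho)$. The spaces whose Wronskian has no root in this annulus form a compact set. With Plücker vectors of unit length, their Wronskians are therefore bounded below on $|z|=1$. The operator changes them there by $O(1/\rho)$, and Rouché's theorem applies. ∎

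The next lemma shows that roots seen from different points are different roots, whatever the ratios of the distances.

**Lemma 5.3.** *Fix $L>0$. Suppose that $w_1,\dots,w_K$ are $\delta$-separated and that each $W_{g_{w_\alpha}V}$ has at least $m_\alpha$ roots in $|z|\le L$. If $\delta$ is sufficiently large, then for every $w$ the roots of $W_{\widehat g_wV}$ contain disjoint groups $Z_1,\dots,Z_K$ such that $Z_\beta$ has $m_\beta$ elements and*

$$
|z-\zeta_\beta|\le C(1+|w-w_\beta|)^{1/2}\qquad(z\in Z_\beta). \tag{5.2}
$$

*Proof.* We use induction on $K$. For $K=1$, apply Lemma 5.2(i) to $\widehat g_wV=\widehat g_{w-w_1}\widehat g_{w_1}V$.

Let $K\ge2$, and let $R\ge\delta$ be the diameter of $\{\zeta_\beta\}$. Project the points onto the line through two of them at distance $R$. Some gap between consecutive projections is at least $R/K$. This divides the points into two nonempty sets at distance at least $R/K$.

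First let $w$ be one of the $w_\alpha$, and apply the induction hypothesis to each set. Every selected root lies within $C(1+R)^{1/2}$ of its own $\zeta_\beta$. For large $\delta$ this is less than $R/(2K)$, so the two selections are disjoint.

For general $w$, take the nearest $w_\alpha$ and transfer the groups from $w_\alpha$ to $w$ by Lemma 5.2(i). Then (5.2) follows from $|w-w_\alpha|\le|w-w_\beta|$ and $|w_\alpha-w_\beta|\le2|w-w_\beta|$. ∎

**Lemma 5.4.** *Fix $U\in\mathrm{Gr}$ with $\deg W_U=m$. As $|w|\to\infty$, we have $\Delta_\varnothing(g_wU)\sim c\,\zeta^m$ with $c\ne0$, and*

$$
\Phi_j[U](w)=1+m\Big(\frac{\theta_{1j}}{\zeta}-\frac{\theta_{1j}^*}{\zeta^*}\Big)+O(|w|^{-3/2}).
$$

*In particular, $\Phi_j[U]$ determines $m$.*

*Proof.* The polynomial $W=W_{g_wU}$ has a leading coefficient independent of $w$. Its roots are $-\zeta+O(|w|^{1/2})$ by Lemma 5.2(i). This proves the first assertion and gives

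$$
\varepsilon:=\frac{\Delta_{(1)}}{\Delta_\varnothing}=\frac{W'(0)}{W(0)}=\frac m\zeta+O(|w|^{-3/2}).
$$

By Lemma 5.1, $\Delta_\eta/\Delta_\varnothing=O(|w|^{-2})$ for $|\eta|\ge2$. So $g_wU$ is within $O(|w|^{-2})$ of

$$
\operatorname{span}\Big(1,\dots,z^{N-2},\ \frac{z^{N-1}}{(N-1)!}+\varepsilon\frac{z^N}{N!}\Big).
$$

Since $s_1=0$, Lemma 3.2(ii) reduces this space to $\operatorname{span}(1+\varepsilon z)$. There $\mathcal R_j=1+\varepsilon\theta_{1j}-\varepsilon^*\theta_{1j}^*+O(|\varepsilon|^2)$. ∎

### 5.2. Proof of Theorem 4.2 and Corollary 4.3

**Proposition 5.5.** *Fix unitriangular operators $A_\alpha$ and partitions with $\sum_\alpha|\nu^\alpha|=|\lambda|$, and put $U_\alpha=A_\alpha E_{\nu^\alpha}$. Let $w_1,\dots,w_K$ be $\delta$-separated, with $\delta$ sufficiently large. Suppose that $V\in\overline\Omega_\lambda$ satisfies*

$$
Y_\alpha:=A_\alpha^{-1}g_{w_\alpha}V\in X_{\nu^\alpha},\qquad\alpha=1,\dots,K. \tag{5.3}
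$$

*Then $V\in\Omega_\lambda$, and $\Phi_j[V](w)=\prod_\alpha\Phi_j[U_\alpha](w-w_\alpha)+O(1/\delta)$ uniformly on $\mathbb R^2$.*

*Proof.* Put $m_\alpha=|\nu^\alpha|$.

*Step 1: location of the roots.* The polynomial $W_{Y_\alpha}$ has at most $|\lambda|$ roots, and at least $m_\alpha$ of them are at $0$. Hence one of the radii $4^i\rho_0$, $0\le i\le|\lambda|$, satisfies the hypothesis of Lemma 5.2(ii). It follows that $W_{g_{w_\alpha}V}$ has at least $m_\alpha$ roots in a fixed disc.

Lemma 5.3 now gives $\deg W_V\ge|\lambda|$. Therefore $V\in\Omega_\lambda$, and the groups in (5.2) contain all the roots.

By (5.2) with $w=w_\alpha$, the polynomial $W_{g_{w_\alpha}V}$ has $m_\alpha$ bounded roots, and its other roots have modulus at least $\delta/2$. Apply Lemma 5.2(ii) to $A_\alpha^{-1}$ with $\rho=\delta/4$. It shows that $W_{Y_\alpha}$ has exactly $m_\alpha$ roots in $|z|<\delta/4$, which must all be at $0$.

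By Lemma 5.1, $\Delta_\eta(Y_\alpha)/\Delta_{\nu^\alpha}(Y_\alpha)=O(\delta^{m_\alpha-|\eta|})$. By (5.3), this ratio vanishes if $|\eta|\le m_\alpha$ and $\eta\ne\nu^\alpha$. So the Plücker vectors normalized by $\Delta_{\nu^\alpha}=1$ satisfy

$$
T_\rho Y_\alpha=E_{\nu^\alpha}+O(\rho/\delta),\qquad1\le\rho\le\delta. \tag{5.4}
$$

*Step 2: points near $w_\alpha$.* Put $y=w-w_\alpha$ and $\rho=|y|$. We claim that, for some constant $c_0\in(0,1/2]$,

$$
\Phi_j[V](w)=\Phi_j[U_\alpha](y)+O(1/\delta)\qquad(\rho\le c_0\delta). \tag{5.5}
$$

We must compare $g_wV=g_yA_\alpha Y_\alpha$ with $g_yU_\alpha=g_yA_\alpha E_{\nu^\alpha}$. For $\rho\ge1$, (5.1) gives

$$
G:=T_\rho g_yA_\alpha T_\rho^{-1}=e^{\xi\partial}+O(1/\rho),\qquad \xi=\chi_1(y)/\rho,\quad|\xi|=1.
$$

After dilation by $T_\rho$, the two spaces become $GT_\rho Y_\alpha$ and $GE_{\nu^\alpha}$. By (2.1), $|\Delta_\varnothing(e^{\xi\partial}E_{\nu^\alpha})|=c_{\nu^\alpha}>0$. In view of (5.4), we can fix $L_1$ large and $c_0$ small so that $|\Delta_\varnothing|$ is bounded below on both dilated spaces whenever $L_1\le\rho\le c_0\delta$.

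In this range, their coordinates $\Delta_\eta/\Delta_\varnothing$ are bounded and differ by $O(\rho/\delta)$. Undoing the dilation multiplies each coordinate with $\eta\ne\varnothing$ by $\rho^{-|\eta|}\le1/\rho$. So $g_wV$ and $g_yU_\alpha$ are at distance $O(1/\delta)$.

For $\rho\le L_1$, the operators $g_yA_\alpha$ lie in a compact subset of $GL(\Pi_D)$, and (5.4) with no dilation gives the same bound. Since $\mathcal R_j$ is Lipschitz, (5.5) follows.

In this region, $|w-w_\beta|\ge\delta/2$ for $\beta\ne\alpha$. By Lemma 5.4, the other factors of the product are $1+O(1/\delta)$.

*Step 3: all other points.* Suppose that $|w-w_\beta|\ge c_0\delta$ for every $\beta$. By (5.2), all roots of $W_{g_wV}$ have modulus at least $c_0\delta/2$ when $\delta$ is large. By Lemma 5.1, $g_wV$ is within $O(1/\delta)$ of $E_\varnothing$, so $\Phi_j[V](w)=1+O(1/\delta)$. By Lemma 5.4, the same holds for every factor of the product. ∎

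*Proof of Theorem 4.2.* Let $N$ be the number of parts of $\lambda$, and let $D=h(\lambda)$. Positivity of the Littlewood–Richardson coefficient implies $\nu^\alpha\subseteq\lambda$. Hence

$$
U_\alpha=\{f:\ \omega(\partial)^{N-\dim V_\alpha}f\in V_\alpha\}
$$

belongs to $\mathrm{Gr}$ and has shape $\nu^\alpha$. By Lemma 3.2(ii), $\Phi_j[U_\alpha]=\Phi_j[V_\alpha]$. Write $U_\alpha=A_\alpha E_{\nu^\alpha}$ with $A_\alpha$ unitriangular.

By Lemma 2.1, the set

$$
\mathcal Y=\overline\Omega_\lambda\cap\bigcap_\alpha g_{w_\alpha}^{-1}A_\alpha X_{\nu^\alpha}
$$

is nonempty. By Proposition 5.5, every $V\in\mathcal Y$ has shape $\lambda$ and satisfies $\mathcal E\le C/\delta$. It is admissible because $h(\lambda)\le M$. ∎

*Proof of Corollary 4.3.* Take $V_\alpha=\operatorname{span}(z)$. Since $s_1=0$, we have $U_\alpha=E_{(1)}$ and may take $A_\alpha=1$. Then (5.3) is (4.2). The set $\mathcal Y$ lies in $\Omega_\lambda$, so it is finite and Lemma 2.1 counts it. The coefficient $c^\lambda_{(1),\dots,(1)}$ is the number of standard tableaux of shape $\lambda$. ∎

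### 5.3. Proof of Theorem 4.4

Consider a sequence of shape $\lambda$ that splits as in Definition 4.1. The $z_\alpha$ need not be distinct for now. After passing to a subsequence, the limits

$$
U_\alpha=\lim g_{w_\alpha}V,\qquad V_\infty=\lim T_BV
$$

exist in $\overline\Omega_\lambda$. They are invariant under $\partial^{M+1}$. Since $\mathcal E\to0$, we have $\Phi_j[U_\alpha]=\Phi_j[V_\alpha]$. By Lemma 5.4, $m_\alpha:=\deg W_{U_\alpha}=\deg W_{V_\alpha}$.

**Proposition 5.6.** *We have $\sum_\alpha m_\alpha=|\lambda|$. The space $V_\infty$ is admissible of shape $\lambda$, and its monic Wronskian is $\prod_\alpha(z-z_\alpha)^{m_\alpha}$.*

*Proof.* Regard $Q(w)=\Delta_\varnothing(g_wV)$ as a continuous function of $\zeta$. By Lemma 5.4, for each member of the sequence, its winding number on sufficiently large circles is $|\lambda|$.

Choose $L$ so that no function $\Delta_\varnothing(g_yU_\alpha)$ vanishes in $|y|\ge L$. After multiplication by nonzero constants, $Q(w_\alpha+y)$ converges locally uniformly to $\Delta_\varnothing(g_yU_\alpha)$. So its winding number on $|y|=L$ is eventually $m_\alpha$.

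Suppose that $\sum m_\alpha\ne|\lambda|$. Then $Q$ has a zero $w'$ outside all the discs $|w-w_\alpha|\le L$. The locally uniform convergence forces $|w'-w_\alpha|\to\infty$ for every $\alpha$. A limit point $U$ of $g_{w'}V$ satisfies $W_U(0)=0$, so $\deg W_U\ge1$. But $\mathcal E\to0$ gives $\Phi_j[U]\equiv1$, which contradicts Lemma 5.4. Thus $\sum m_\alpha=|\lambda|$.

By Hurwitz's theorem, $W_{g_{w_\alpha}V}$ eventually has at least $m_\alpha$ roots in a fixed disc. Lemma 5.3 with $w=0$ then divides all the roots of $W_V$ into groups of $m_\alpha$ roots of the form $\zeta_\alpha+O(|B|^{1/2})$. Dividing by $B$ gives the Wronskian of $V_\infty$. Its degree is $|\lambda|$, so $V_\infty\in\Omega_\lambda$. In particular $1\notin V_\infty$, and $V_\infty$ is admissible. ∎

*Proof of Theorem 4.4.* Let $\nu^\alpha$ be the shape of $U_\alpha$, so that $|\nu^\alpha|=m_\alpha$. Repeated use of Lemma 3.2(ii) turns $U_\alpha$ into a row space of shape $\nu^\alpha$ for the $\alpha$-th wave.

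By (5.1), $T_Bg_{w_\alpha}V\to V'_\alpha:=e^{z_\alpha\partial}V_\infty$. Let $I(\eta)$ be the set of vanishing orders of $V_\alpha'$ at $0$, so that $\Delta_\eta(V'_\alpha)\ne0$. The $z_\alpha$ are distinct, so Proposition 5.6 gives $|\eta|=m_\alpha$.

Suppose that $\eta\ne\nu^\alpha$. Then $\Delta_\eta(U_\alpha)=0$ and $\Delta_{\nu^\alpha}(U_\alpha)\ne0$, so $\Delta_\eta/\Delta_{\nu^\alpha}\to0$ along $g_{w_\alpha}V$. The two partitions have equal size, so $T_B$ does not change this ratio. Hence $\Delta_\eta(V_\alpha')=0$, a contradiction.

Therefore $V_\infty$ belongs to $\mathcal Y=\overline\Omega_\lambda\cap\bigcap_\alpha e^{-z_\alpha\partial}X_{\nu^\alpha}$. Every space in $\mathcal Y$ has a Wronskian with at least $|\lambda|$ roots, and so lies in $\Omega_\lambda$. Thus $\mathcal Y$ is finite and nonempty, and Lemma 2.1 gives $c^\lambda_{\nu^1,\dots,\nu^K}>0$. ∎

### 5.4. Proofs of Theorems 4.5 and 4.7

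The correction to the centers below is the one found in [6,9].

**Proposition 5.7.** *Let $V_0$ be admissible, and suppose that $P=W_{V_0}$ has only simple roots $z_\alpha$. Define $\widetilde w_\alpha$ by $\chi_1(\widetilde w_\alpha)=Bz_\alpha$. Then (4.4) holds for the row space $V=T_B^{-1}V_0$, with*

$$
\widehat\zeta_\alpha=Bz_\alpha-\frac{\chi_2(\widetilde w_\alpha)}{B}\,\frac{P^{[2]}(z_\alpha)}{P'(z_\alpha)}.
$$

*Proof.* For $|w|=O(|B|)$, (5.1) gives

$$
\Delta_\varnothing(T_Bg_wT_B^{-1}V_0)=P(\zeta/B)+B^{-2}\chi_2(w)P^{[2]}(\zeta/B)+O(|B|^{-2}).
$$

On $|\zeta-\widehat\zeta_\alpha|\le1$, the right side equals $B^{-1}P'(z_\alpha)\big[\zeta-\widehat\zeta_\alpha+O(|B|^{-1})\big]$. Its winding number on the boundary is one. So it vanishes at some $w_\alpha$, and necessarily $\zeta_\alpha=\widehat\zeta_\alpha+O(|B|^{-1})$.

These points satisfy (4.2), and their mutual distances are of order $|B|$. Apply Proposition 5.5 with $\nu^\alpha=(1)$ and $A_\alpha=1$. Since $\mathcal P_j$ is bounded and Lipschitz, replacing $\zeta_\alpha$ by $\widehat\zeta_\alpha$ costs $O(|B|^{-1})$. ∎

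*Proof of Theorem 4.7.* With the parameters (4.3), the polynomials (3.1) are $B^I\pi_I(z/B)/I!$. The row space is therefore $T_B^{-1}V_{d,n}$. Apply Proposition 5.7 and Lemma 2.2. ∎

*Proof of Theorem 4.5.* (i) Choose a partition $\lambda$ of $\Lambda$ inside the rectangle with sides $\lfloor(M+1)/2\rfloor$ and $\lceil(M+1)/2\rceil$, whose area is $\lfloor(M+1)^2/4\rfloor$. Then $h(\lambda)\le M$.

Given roots $z_1,\dots,z_\Lambda$, put $\zeta_\alpha=Bz_\alpha+\alpha\sqrt B$ with $B>0$. These points are $\sqrt B$-separated for large $B$, even when some roots coincide. Corollary 4.3 gives the required sequence.

(ii) By Proposition 5.6, a pattern of degree $\Lambda$ is the monic Wronskian of an admissible space whose shape $\lambda$ has size $\Lambda$. Since

$$
(M+1)^2<4\Lambda\le4N\lambda_1\le(h(\lambda)+1)^2,
$$

we have $h(\lambda)>M$. The set $I(\lambda)$ contains no multiple of $M+1$, so $h(\lambda)\ge M+2$.

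Consider the space obtained from $E_\lambda$ by replacing $z^{h(\lambda)}$ with $f=z^{h(\lambda)}+z^{M+1}$. It lies in $\Omega_\lambda$, and all its elements vanish at $0$. Since $(\partial^{M+1}f)(0)\ne0$, it is not admissible.

The admissible spaces therefore form a proper algebraic subset of $\Omega_\lambda\cong\mathbb C^\Lambda$, of dimension at most $\Lambda-1$. The monic Wronskian is a polynomial map $\Omega_\lambda\to\mathbb C^\Lambda$, so it sends this subset into a hypersurface. There are only finitely many partitions of $\Lambda$, which proves (ii).

(iii) Combine Propositions 5.6 and 5.7. ∎

Corollary 4.6 is a special case of Theorem 4.5(i).

## 6. Conclusion

The determinant rogue waves of the $M$-component NLS and Hirota equations realize every pattern of $\Lambda$ fundamental waves exactly when $\Lambda\le\lfloor(M+1)^2/4\rfloor$. When the shape has largest hook length at most $M$, its splittings at distinct points are governed by Littlewood–Richardson coefficients, and the positions and internal parameters of the pieces can be chosen freely. The correspondence with Painlevé polynomials extends to $\mathrm P_{\rm V}$ and $\mathrm P_{\rm VI}$, with explicit formulas for the Laguerre and Jacobi families.

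The lower bound concerns general polynomials and the solutions of Theorem 3.1. Special polynomials can need far fewer components, as the generalized Okamoto polynomials show. We have not determined the least $M$ for each individual generalized Hermite, Laguerre, Jacobi or Umemura polynomial. By Theorem 4.5(iii), when the roots are simple, this is now a question about Wronskians of $\partial^{M+1}$-invariant spaces.
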